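\documentclass[11pt]{amsart} \textwidth=14.5cm \oddsidemargin=1cm \evensidemargin=1cm
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\qU}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\ve}{\varepsilon}
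\newcommand{\vs}{\varsigma}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}

\title[Invariant theory of $\imath$quantum groups of all finite types]
{Invariant theory of $\imath$quantum groups of all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove first and second fundamental theorems for the $\imath$quantum groups $\Ui$ of all irreducible Satake diagrams of finite type, including the exceptional ones. Over the category of $U_q(\g)$-modules, the $\Ui$-intertwiners are generated by one invariant tensor. The defining relations are one commutation relation for Drinfeld's unitarized R-matrix and the values of finitely many closed contractions; no determinantal relations are needed. Conversely, for simple $\g$, the quantum symmetric spaces are the only nontrivial finitely generated simple commutative algebras in the coboundary category of $U_q(\g)$-modules.
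\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $\g$ be a complex semisimple Lie algebra and $\fk$ the fixed subalgebra of an involution. Letzter \cite{Le99} quantized $(\g,\fk)$ to a pair $(\qU,\Ui)$, where $\qU=U_q(\g)$ and the $\imath$quantum group $\Ui$ is a coideal subalgebra of $\qU$. The basic problem of invariant theory for this pair is to describe the $\Ui$-linear maps between finite-dimensional $\qU$-modules.

Such a map can be tensored on the right with any $\qU$-linear map. These maps therefore form a module category $\cC^\imath$ over the category $\cC$ of finite-dimensional $\qU$-modules. A first fundamental theorem (FFT) gives generators of $\cC^\imath$ over $\cC$, and a second fundamental theorem (SFT) gives the relations. Together they express the $\Ui$-invariants of every $\qU$-module algebra in terms of $\qU$-invariants.

\subsection{}
For quantum groups of classical type, fundamental theorems are found in \cite{LZZ11,Z20}. For $\imath$quantum groups the problem has mostly been studied one family at a time. In quasi-split type AIII, Bao and Wang \cite{BW18a} established a Schur duality, Luo and Xu \cite{LX23} obtained an FFT and an SFT for a space of invariants attached to $\imath$Howe duality, and L.~Wang \cite{W26} developed a web calculus. Types AI and AII are governed by $q$-Brauer algebras and their relatives \cite{We12,ST19}. For these two types and their super versions, Salmasian, Savage and Shen \cite{SSS25} constructed a full functor from a diagrammatic module category. They asked for its kernel, and for a similar calculus for the other quantum symmetric pairs.

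The problem is equivalent to presenting the quantized coordinate ring of the symmetric space. De Commer and Matassa \cite{DCM20} studied generators of this ring by means of K-matrices. Presentations are known for various classical spaces, see for instance \cite{No96,GDR97,DM02}. They are obtained by deforming the classical equations case by case. We know of no earlier SFT that covers all types.

\subsection{}
In this paper we solve the problem for all irreducible Satake diagrams, with one proof. Let $\varphi:V\to\K$ be a $\Ui$-invariant functional on a $\qU$-module $V$, chosen so that its classical limit has the symmetric subgroup as its stabilizer. The FFT (Theorem~\ref{FFT}) says that $\varphi$ generates $\cC^\imath$. This is a short deformation argument.

Our main result is the SFT (Theorem~\ref{SFT}). It says that a complete set of relations is
\begin{equation}\label{eq:intro}
(\varphi\otimes\varphi)\circ\sigma=\varphi\otimes\varphi,\qquad
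\varphi^{\otimes d_j}(z_j)=c_j\quad(1\le j\le m).
\end{equation}
Here $\sigma$ is the commutor defined by Drinfeld's unitarized R-matrix. The $z_j\in V^{\otimes d_j}$ are $\qU$-invariant tensors which lift generators of the classical polynomial invariants, and the $c_j$ are scalars. In Hermitian types $\Ui$ has an additional parameter. For general values of it we take $V$ to be the adjoint module, and the first relation acquires a linear term.

The theorem has no classical counterpart. At $q=1$ the relations \eqref{eq:intro} define a whole fibre of the invariant-theoretic quotient of $V^*$. The symmetric space is usually a much smaller subvariety, cut out by minors or other equations that depend on the type. We show that in the quantum setting all these equations follow from \eqref{eq:intro}.

The SFT also has a converse (Theorem~\ref{converse}). Let $\g$ be simple, and consider finitely generated $\qU$-module algebras which are commutative with respect to $\sigma$ and have no nontrivial stable ideals. Apart from the ground field, these are exactly the quantum symmetric spaces. Cartan's list is thus recovered from a commutativity condition.

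As in \cite{LX23}, the parameter $q$ is an indeterminate. Proposition~\ref{special} extends the presentation of the coordinate ring to all but finitely many values of $q$, including almost all roots of unity. We do not determine the exceptional values.

\subsection{}
The proof builds on three earlier ideas.

First, Donin and Shnider \cite{DS95} observed that the Cartan trivector of $\g$ vanishes on a symmetric space (see \cite{GP94} for coadjoint orbits). By obstruction theory they constructed a formal star product which is commutative for an involutive flip, and they proved its uniqueness. We prove the corresponding identity directly for Letzter's coideal subalgebras (Theorem~\ref{comm}), using a formula of Kamnitzer and Tingley \cite{KT09}.

Second, the first relation in \eqref{eq:intro} defines the braided symmetric algebra of Berenstein and Zwicknagl \cite{BZ08}; see also \cite{CT14}. They showed that this algebra is usually not flat, because the Jacobi identity imposes cubic equations on its classical limit.

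Third, commutation relations with a linear term were used for coadjoint orbits by Donin and Gurevich \cite{DG95}.

The new geometric step is Proposition~\ref{orbit}: the cubic equations and the invariants together generate the ideal of the symmetric space. The failure of flatness therefore supplies exactly the missing relations.

\subsection{}
Section~2 fixes notation and recalls spherical functionals. The commutation relation is proved in Section~3, the FFT and SFT in Section~4, and the converse in Section~5.

\vspace{2mm}
\noindent{\bf Convention.}
The ground field $\K$ is the algebraic closure of $\C(q)$. We fix a valuation ring $(\A,\m)$ of $\K$ which dominates $\C[q]_{(q-1)}$. It is Henselian, with residue field $\C$ and value group $\mathbb{Q}$. Finitely generated torsion-free $\A$-modules are free. Roots of $q$ are chosen congruent to $1$ modulo $\m$. A bar denotes reduction modulo $\m$, which we call the classical limit. All $\qU$-modules are sums of finite-dimensional modules of type $1$.

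\section{Quantum groups and $\imath$quantum groups}

\subsection{Quantum groups and lattices}
Let $\g$ be simple, or the sum of two copies of a simple Lie algebra, and let $G$ be its simply connected group. Write $\alpha_i$ $(i\in I)$ for the simple roots, $Q\subset X$ for the root and weight lattices, and $Q^\vee$ for the coroot lattice. For $\Gamma\subset X$ let $\Gamma^+$ be the set of dominant elements of $\Gamma$. The diagram automorphism $\tau_0$ is defined by $w_0\alpha_i=-\alpha_{\tau_0i}$.

We follow \cite{Lu93} for the quantum group $\qU$, with generators $E_i,F_i,K_h$ $(i\in I,\ h\in Q^\vee)$ and counit $\ve$. Put $h_i=\frac{(\alpha_i,\alpha_i)}2\alpha_i^\vee$ and $K_i=K_{h_i}$, so that
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.$$
The Chevalley involution $\omega$ exchanges $E_i$ with $F_i$ and $K_h$ with $K_{-h}$. The torus $\mathsf T=\Hom(X,\K^\times)$ acts on modules through the weight grading, and on $\qU$ by conjugation.

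Let $L(\lambda)$ be the simple module with highest weight vector $v_\lambda$. Let $\qU_\A$ be the $\A$-algebra generated by the $E_i,F_i,K_h$, and put $L(\lambda)_\A=\qU_\A v_\lambda$. This lattice reduces to the simple $G$-module $\ov{L}(\lambda)$.

By Nakayama's lemma, $\qU_\A$ surjects onto $\bigoplus_\lambda\End_\A L(\lambda)_\A$ for every finite set of dominant weights. Hence any subquotient $M$ of a direct sum of tensor products of these lattices decomposes as
\begin{equation}\label{eq:isotypic}
M=\bigoplus_{\lambda\in X^+}L(\lambda)_\A\otimes_\A M^{[\lambda]}.
\end{equation}
The functor $M\mapsto M^{[\lambda]}$ is exact. It commutes with reduction modulo $\m$ and with extension of scalars to $\K$. In particular, classical invariants lift to quantum invariants.

\subsection{The commutor}
Let $\cR=R(R_{21}R)^{-1/2}$ be Drinfeld's unitarized R-matrix, and put $\sigma=\mathrm{flip}\circ\cR$. Then $\sigma:M\otimes N\to N\otimes M$ is a natural $\qU$-linear isomorphism with $\sigma^2=1$. We have $\cR(v_\mu\otimes v_\nu)=v_\mu\otimes v_\nu$, and $\cR=1$ if one factor is trivial. A $\qU$-module algebra is called \emph{$\sigma$-commutative} if its multiplication is unchanged by composition with $\sigma$.

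On tensor products of lattices, $\cR-1$ is divisible by $q-1$, and
\begin{equation}\label{eq:r}
\ov{(\cR-1)/(q-1)}=r\in{\textstyle\bigwedge^2}\g
\end{equation}
is the skew-symmetric Drinfeld--Jimbo r-matrix (see \cite{BZ08}). The Schouten square of $r$ is a nonzero multiple of the \emph{Cartan trivector} $\Omega\in\bigwedge^3\g$. Under the Killing form, $\Omega$ corresponds to the $3$-form $([a,b],c)$.

By \cite[\S\S7--8]{KT09}, there is an invertible element $\xi\in\prod_\lambda\End L(\lambda)$ such that
\begin{equation}\label{eq:KT}
\cR=(\xi^{-1}\otimes\xi^{-1})\Delta(\xi).
\end{equation}
Conjugation by $\xi$ acts on $\qU$ as $\omega\tau_0$, up to signs given by an element of $\mathsf T$. The coproduct in \cite{KT09} is opposite to ours, which does not change these statements.

\subsection{$\imath$quantum groups}
Let $(I=I_\bullet\sqcup I_\circ,\tau)$ be an irreducible Satake diagram with $I_\circ\ne\emptyset$; the diagonal type is allowed. Let $w_\bullet$ and $2\rho_\bullet^\vee$ be the longest element and the sum of the positive coroots for $I_\bullet$. Put
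$$\theta=-w_\bullet\tau,\qquad \epsilon_i=(-1)^{\langle2\rho^\vee_\bullet,\alpha_i\rangle},\qquad
\Lambda=(1-\theta)X,\qquad\Lambda_0=(1-\theta)Q.$$
We recall that $(1-\theta)\alpha_i=(1-\theta)\alpha_{\tau i}$, and that $\tau_0$ preserves $I_\bullet$ and commutes with $\tau$ (see \cite{BK19}).

Let $\qU_\bullet$ be the quantum group of $I_\bullet$. Write $T_\bullet=T''_{w_\bullet,+1}$ and $T'_\bullet=T'_{w_\bullet,+1}$ for Lusztig's braid operators. Following \cite{Le99,Ko14,BW18b}, the right coideal subalgebra $\Ui$ is generated by $\qU_\bullet$, the $K_h$ with $\theta h=h$, and
$$B_i=F_i+\vs_iT_\bullet(E_{\tau i})K_i^{-1}+\kappa_iK_i^{-1}\qquad(i\in I_\circ).$$
The parameters $\vs_i\in\A^\times$ and $\kappa_i\in\A$ satisfy the usual conditions:
\begin{itemize}
\item $\vs_{\tau i}=\vs_i$ if $(\alpha_i,\theta\alpha_i)=0$;
\item $\kappa_i=0$ unless $\theta\alpha_i=-\alpha_i$ and $\langle\alpha_j^\vee,\alpha_i\rangle$ is even whenever $\theta\alpha_j=-\alpha_j$;
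\item $\vs_{\tau i}\equiv\epsilon_i\vs_i\pmod\m$.
\end{itemize}
The last condition ensures that the classical limit of $\Ui$ is $U(\fk)$, where $\g=\fk\oplus\fp$ is the eigenspace decomposition of an involution $\theta$.

We call the parameters \emph{balanced} if $\kappa_i=0$ and $\vs_{\tau i}=\epsilon_i\vs_i$ for all $i\in I_\circ$. By the list in \cite[\S7]{Le03}, they are automatically balanced unless the pair is \emph{Hermitian}. In the Hermitian case $\fk$ is a Levi subalgebra with one-dimensional centre, $\fp=\fp^+\oplus\fp^-$ is a sum of two non-isomorphic dual simple $\fk$-modules, and $\fk\oplus\fp^\pm$ are parabolic. Otherwise $\fp$ is a simple $\fk$-module.

We need the following classical facts (see \cite{Vu74} and \cite[\S26]{Ti11}).
\begin{itemize}
\item[(S1)] The group $G^\theta$ is connected, and $\C[G/G^\theta]\cong\bigoplus_{\mu\in\Lambda^+}\ov L(\mu)$.
\item[(S2)] The group $N_G(G^\theta)/G^\theta$ of equivariant automorphisms of $G/G^\theta$ is finite. It acts on each summand in (S1) by a scalar, and this identifies it with the character group of $\Lambda/\Lambda_0$.
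\end{itemize}
So lattices $\Lambda_0\subset\Gamma\subset\Lambda$ correspond to subgroups $G^\theta\subset H_\Gamma\subset N_G(G^\theta)$, with $\C[G/H_\Gamma]\cong\bigoplus_{\mu\in\Gamma^+}\ov L(\mu)$.

\subsection{Quantum symmetric spaces}
A functional $\psi$ on a $\qU$-module is \emph{invariant} under a subalgebra $C$ if $\psi u=\ve(u)\psi$ for all $u\in C$. If no subalgebra is named, we mean $\Ui$. Since $\Delta(\Ui)\subset\Ui\otimes\qU$, a tensor product of invariant functionals is invariant.

The quantum Cartan--Helgason theorem \cite[Theorem~3.4]{Le03}, transported to right coideals by the antipode, reads as follows. The space of invariant functionals on $L(\mu)$ has dimension $1$ if $\mu\in\Lambda^+$, and is zero otherwise.

\begin{lem}\label{spherical}
Let $\mu\in\Lambda^+$.
\begin{itemize}
\item[(a)] There is a unique invariant functional $\varphi_\mu$ on $L(\mu)$ with $\varphi_\mu(v_\mu)=1$. It maps $L(\mu)_\A$ to $\A$, and $\ov\varphi_\mu$ spans the $\fk$-invariants of $\ov L(\mu)^*$.
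\item[(b)] If all $\kappa_i=0$, then $\varphi_\mu$ vanishes on the weight spaces outside $\mu+\Lambda_0$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\psi\neq0$ be invariant and let $v\in L(\mu)_\A$ be a weight vector. For $i\in I_\bullet$ we have $\psi(F_iv)=0$. For $i\in I_\circ$, the equation $\psi((B_i-\kappa_i)v)=0$ expresses $\psi(F_iv)$ through values of $\psi$ on lattice vectors of higher weight. By induction $\psi(L(\mu)_\A)=\A\psi(v_\mu)$, which gives (a).

If $t\in\mathsf T$ is trivial on $\Lambda_0$, then conjugation by $t$ rescales each $B_i$ and so preserves $\Ui$. Hence $\varphi_\mu t$ is invariant and equals $t(\mu)\varphi_\mu$. This gives (b).
\end{proof}

The dual $\qU^*$ is an algebra on which $\qU$ acts by $(uf)(u')=f(u'u)$. An invariant functional $\psi$ on $M$ defines a $\qU$-linear map $\widehat\psi:M\to\qU^*$ by $\widehat\psi(v)(u)=\psi(uv)$. Let $\cO(\mu)\cong L(\mu)$ be the image of $\widehat\varphi_\mu$, and put
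$$\cO_\Gamma=\bigoplus_{\mu\in\Gamma^+}\cO(\mu)\quad(\Lambda_0\subset\Gamma\subset\Lambda),\qquad \cO=\cO_\Lambda.$$
The product $\widehat\psi(v)\widehat{\psi'}(v')$ equals $\widehat{\psi\otimes\psi'}(v\otimes v')$, so $\cO$ is a $\qU$-module algebra. Moreover, $\cO(\lambda)\subset\cO(\mu)\cO(\nu)$ if and only if $\varphi_\mu\otimes\varphi_\nu$ is nonzero on some highest weight vector of weight $\lambda$.

For balanced parameters, Lemma~\ref{spherical}(b) then forces $\mu+\nu-\lambda\in\Lambda_0$. Hence each $\cO_\Gamma$ is a subalgebra. We call it the \emph{quantum symmetric space} of $G/H_\Gamma$.

\begin{lem}\label{frob}
For finite-dimensional $\qU$-modules $M$ and $N$, evaluation of the first factor at $1\in\qU$ gives a bijection $\Hom_\qU(M,\cO\otimes N)\to\Hom_{\Ui}(M,N)$.
\end{lem}
\begin{proof}
For $N=\K$ the inverse is $\psi\mapsto\widehat\psi$. The general case follows on replacing $M$ by $M\otimes N^\vee$, where $N^\vee$ is the dual for which $N\otimes N^\vee\to\K$ is $\qU$-linear.
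\end{proof}

\section{The commutation relation}

\subsection{Twisting invariant functionals}
The next lemma is in the spirit of the Weyl group symmetry of spherical functions in \cite[\S5]{Le03}.

\begin{lem}\label{twist}
Assume that the parameters are balanced. There is $t\in\mathsf T$ such that $\psi t\xi$ is invariant for every invariant functional $\psi$.
\end{lem}
\begin{proof}
Let $\mathcal P$ be the set of families $\vs\in(\K^\times)^{I_\circ}$ with $\vs_{\tau i}=\epsilon_i\vs_i$. For $\vs\in\mathcal P$ define $\Ui_\vs$ as above, with $\kappa=0$. Conjugation by $t\in\mathsf T$ multiplies $\vs_i$ by $t((1-\theta)\alpha_i)$. The weight $(1-\theta)\alpha_i$ depends only on the $\tau$-orbit of $i\in I_\circ$, and the weights of distinct orbits are linearly independent. So the algebras $\Ui_\vs$ form a single $\mathsf T$-orbit. This orbit is preserved by $\tau_0$. Consequently $\xi\Ui\xi^{-1}=\omega(\Ui_\vs)$ for some $\vs\in\mathcal P$.

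We claim that $\omega(\Ui_\vs)$ has the same invariant functionals as $\Ui_{\vs'}$ for some $\vs'\in\mathcal P$. Both algebras contain $\qU_\bullet$ and the $K_h$ with $\theta h=h$. Let $\psi$ be invariant under these elements. Then $\psi T_\bullet=\psi T'_\bullet=\psi$. Fix $i\in I_\circ$ and put $\psi_i=\psi E_{\tau i}$. Since $\omega T_\bullet=T'_\bullet\omega$ on $\qU$, we have
\begin{align}
\psi B_i&=\psi F_i+\vs_i\,\psi_iT_\bullet^{-1}K_i^{-1},\label{eq:B}\\
\psi\,\omega(B_{\tau i})&=\psi_i+\vs_{\tau i}\,\psi F_i(T'_\bullet)^{-1}K_{\tau i}.\notag
\end{align}
The second functional vanishes if and only if
\begin{equation}\label{eq:omegaB}
\psi F_i+\vs_{\tau i}^{-1}\,\psi_iK_{\tau i}^{-1}T'_\bullet=0.
\end{equation}

We have $\psi_iF_j=0$ for $j\in I_\bullet$, and $\psi_iK_h=q^{-\langle h,\alpha_{\tau i}\rangle}\psi_i$ for $\theta h=h$. So $\psi_i$ is zero or an extremal vector of a simple right $\qU_\bullet$-module whose isomorphism class depends only on $i$. The operator $T'_\bullet T_\bullet$ preserves weights. Hence $\psi_iT'_\bullet=e_i'\psi_iT_\bullet^{-1}$ for a nonzero scalar $e_i'$ depending only on $i$.

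The element $h=h_i-w_\bullet h_{\tau i}=(1+\theta)h_i$ is fixed by $\theta$, and so is $w_\bullet h$. Therefore
$$\psi_iK_{\tau i}^{-1}T'_\bullet=e_i'\,\psi_iT_\bullet^{-1}K_hK_i^{-1}=e_i\,\psi_iT_\bullet^{-1}K_i^{-1},
\qquad e_i=e_i'q^{-\langle w_\bullet h,\alpha_{\tau i}\rangle}.$$
This construction commutes with the diagram automorphism $\tau$, so $e_{\tau i}=e_i$. Comparing \eqref{eq:omegaB} with \eqref{eq:B} proves the claim, with $\vs'_i=e_i/\vs_{\tau i}$.

Choose $t$ with $\Ui_{\vs'}=t^{-1}\Ui t$. If $\psi$ is invariant under $\Ui$, then $\psi t$ is invariant under $\Ui_{\vs'}$, hence under $\xi\Ui\xi^{-1}$. Thus $\psi t\xi$ is invariant under $\Ui$.
\end{proof}

\subsection{Balanced parameters}

\begin{thm}\label{comm}
Assume that the parameters are balanced. Then $(\psi'\otimes\psi)\sigma=\psi\otimes\psi'$ for all invariant functionals $\psi,\psi'$. Equivalently, $\cO$ is $\sigma$-commutative.
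\end{thm}
\begin{proof}
It suffices to treat $\psi=\varphi_\mu$ and $\psi'=\varphi_\nu$. Put $\eta=t\xi$ with $t$ as in Lemma~\ref{twist}. Then $\varphi_\mu\eta=c(\mu)\varphi_\mu$ for some $c(\mu)\in\K^\times$. Since $t$ is group-like, \eqref{eq:KT} gives $\cR=(\eta^{-1}\otimes\eta^{-1})\Delta(\eta)$.

In particular $\eta(v_\mu\otimes v_\nu)=\eta v_\mu\otimes\eta v_\nu$. Applying $\varphi_\mu\otimes\varphi_\nu$, we get $c(\mu+\nu)=c(\mu)c(\nu)$. So $c$ extends to a character of $\Lambda$. For $\lambda\in\Lambda^+$, on the $\lambda$-isotypic component of $L(\mu)\otimes L(\nu)$ we obtain
\begin{equation}\label{eq:sign}
(\varphi_\nu\otimes\varphi_\mu)\sigma=(\varphi_\mu\otimes\varphi_\nu)\cR=c(\lambda-\mu-\nu)\,\varphi_\mu\otimes\varphi_\nu.
\end{equation}
On the other isotypic components every invariant functional vanishes.

Let $\Lambda_1\subset\Lambda_0$ be generated by the weights $\mu+\nu-\lambda$ with $\cO(\lambda)\subset\cO(\mu)\cO(\nu)$. It remains to prove that $c=1$ on $\Lambda_1$. Applying \eqref{eq:sign} twice and using $\sigma^2=1$, we see that $c$ takes values $\pm1$ on $\Lambda_1$. Extend $c|_{\Lambda_1}$ to a character $c':\Lambda\to\C^\times$.

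Suppose that $\ov L(\lambda)$ occurs in the product $\ov L(\mu)\ov L(\nu)$ inside $\C[G/G^\theta]$. Then $\ov\varphi_\mu\otimes\ov\varphi_\nu$ is nonzero on the $\lambda$-isotypic component. By \eqref{eq:isotypic} the same holds for $\varphi_\mu\otimes\varphi_\nu$, so $\mu+\nu-\lambda\in\Lambda_1$. The classical limit of $\sigma$ is the flip, so the reduction of \eqref{eq:sign} gives $c'(\lambda)=c'(\mu)c'(\nu)$.

Multiplication by $c'(\mu)$ on each $\ov L(\mu)$ is therefore an equivariant algebra automorphism of $\C[G/G^\theta]$. By (S2), $c'$ is trivial on $\Lambda_0$, and hence on $\Lambda_1$.
\end{proof}

\subsection{Hermitian pairs with arbitrary parameters}

\begin{lem}\label{herm}
Assume that the pair is Hermitian. Let $\vartheta$ be the highest root, $V=L(\vartheta)$ and $\varphi=\varphi_\vartheta$. There is a $\qU$-linear map $b:V\otimes V\to V$ with
$$(\varphi\otimes\varphi)(1-\sigma)=\varphi b.$$
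Moreover, $b/(q-1)$ preserves the lattices and reduces to a multiple of the Lie bracket of $\ov V=\g$.
\end{lem}
\begin{proof}
We have $\vartheta\in\Lambda^+$ because $\fk$ has a centre. The space $(\bigwedge^2\g)^\fk=(\fp^+\otimes\fp^-)^\fk$ has dimension $1$. So the only simple summand of $\bigwedge^2\g$ with highest weight in $\Lambda^+$ is one copy of $\g$.

The $(-1)$-eigenspace of $\sigma$ on $V_\A\otimes V_\A$ reduces to $\bigwedge^2\g$. Let $\beta:V_\A\otimes V_\A\to V_\A$ be the projection onto the copy of $V_\A$ in this eigenspace, normalized so that $\ov\beta$ is the Lie bracket. The invariant functional $(\varphi\otimes\varphi)(1-\sigma)$ vanishes on all other summands, so it equals $c\,\varphi\beta$ with $c\in\K$. Its values on the lattice are divisible by $q-1$, whereas $\varphi\beta$ takes the value $1$. Hence $c\in(q-1)\A$, and we put $b=c\beta$.
\end{proof}

\section{Invariant theory for $\Ui$}

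\subsection{The fundamental tensor}\label{setup}
Choose nonzero weights $\mu_1,\dots,\mu_s\in\Lambda^+$ with $s\geq1$, allowing repetitions. Put
$$V=\bigoplus_{a=1}^sL(\mu_a),\qquad\varphi=\sum_a\varphi_{\mu_a}:V\to\K,\qquad\Gamma=\Lambda_0+\sum_a\Z\mu_a.$$
Let $T(V)$ be the tensor algebra, and let $\varphi^\otimes:T(V)\to\K$ be the character extending $\varphi$. It is an invariant functional, so it defines a homomorphism of $\qU$-module algebras
$$\Psi=\widehat{\varphi^\otimes}:T(V)\to\cO.$$
On the classical side, put $W=\ov V^*$ and $x=\ov\varphi\in W$.

\begin{lem}\label{stab}
The orbit $Gx$ is closed, and the stabilizer of $x$ is $H_\Gamma$. This group fixes the $s$-dimensional space $W^\fk$ pointwise.
\end{lem}
\begin{proof}
We use Luna's criterion \cite{Lun75}: if a reductive subgroup has finite index in its normalizer, then its fixed points in a $G$-module have closed orbits. By (S2) it applies to $G^\theta$. So $Gx$ is closed, and the stabilizer $H$ is reductive by Matsushima's theorem.

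We have $H\ne G$, and a proper reductive subalgebra containing $\fk$ equals $\fk$. Hence $G^\theta\subset H\subset N_G(G^\theta)$, and (S2) gives $H=H_\Gamma$. Finally, $H$ fixes each component $\ov\varphi_{\mu_a}$ of $x$, and these components span $W^\fk$.
\end{proof}

Define a category $\cD$ with the same objects as $\cC$ by
$$\Hom_\cD(M,N)=\Hom_\qU(M,T(V)\otimes N).$$
The composite of $f:M\to V^{\otimes k}\otimes N$ and $g:N\to V^{\otimes l}\otimes N'$ is $(1\otimes g)f$. Tensoring on the right makes $\cD$ a module category over $\cC$.

The identity of $V$ defines a morphism $\sx\in\Hom_\cD(V,\K)$. Every morphism of $\cD$ is uniquely a sum $\sum_k(\sx^{\otimes k}\otimes1)f_k$ with $f_k$ in $\cC$. Thus $\cD$ is the module category obtained from $\cC$ by freely adjoining $\sx$. Substituting $\varphi$ for $\sx$ defines a functor of module categories
$$\Phi:\cD\to\cC^\imath,\qquad f\mapsto(\varphi^\otimes\otimes1)f.$$

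Let $P$ be a $\qU$-module algebra, for example an algebra of quantum vectors and covectors from \cite{LZZ11}. Its space of $\Ui$-invariants is $P^{\Ui}=\{p\in P\mid up=\ve(u)p,\ \forall u\in\Ui\}$. The space $(T(V)\otimes P)^\qU$ is closed under the product $(a\otimes p)(a'\otimes p')=a'a\otimes pp'$, because this product inserts one invariant tensor into another. We obtain an algebra homomorphism
$$\Phi_P=\varphi^\otimes\otimes1:(T(V)\otimes P)^\qU\to P.$$

\subsection{The FFT for $\Ui$}

\begin{thm}\label{FFT}
\begin{itemize}
\item[(1)] The image of $\Psi$ contains $\cO_\Gamma$. Equality holds if the parameters are balanced or if $\Gamma=\Lambda$.
\item[(2)] If $\Gamma=\Lambda$, then $\Phi$ is full, and $\mathrm{Im}\,\Phi_P=P^{\Ui}$ for every $\qU$-module algebra $P$.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma~\ref{stab}, $\C[W]$ surjects onto $\C[G/H_\Gamma]$. So for $\lambda\in\Gamma^+$, the reduction of $\varphi^\otimes$ is nonzero on the $\lambda$-isotypic component of $T(\ov V)$. By \eqref{eq:isotypic}, $\varphi^\otimes$ is nonzero on the $\lambda$-isotypic component of $T(V)$. This means that $\cO(\lambda)\subset\mathrm{Im}\,\Psi$. In the two stated cases $\cO_\Gamma$ is a subalgebra containing $\Psi(V)$, which proves (1).

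Since modules are semisimple, (2) follows from (1) and Lemma~\ref{frob}. For the assertion on $P$, take $M=\K$ and let $N$ run over the finite-dimensional submodules of $P$.
\end{proof}

\subsection{Equations of the classical orbit}
For any $G$-module $W$, let $\Omega_W:W\to\bigwedge^3W$ be the cubic map which sends $y$ to the image of $\Omega$ under $\g\to W$, $a\mapsto ay$. Let $Y\subset W$ be its scheme of zeros.

\begin{prop}\label{orbit}
Let $W$ and $x$ be as in \S\ref{setup}.
\begin{itemize}
\item[(a)] The ideal $\fb\subset\C[W]$ of $Gx$ is generated by the components of $\Omega_W$ and the $G$-invariant polynomials vanishing at $x$.
\item[(b)] There are $f_1,\dots,f_s\in\fb^G$ whose differentials at $x$ restrict to a basis of $(W^\fk)^*$. They span the cotangent space of $\mathrm{Spec}\,\C[Y]^G$ at the image of $x$.
\end{itemize}
\end{prop}
\begin{proof}
Let $(k_l)$ be an orthonormal basis of $\fk$. Since $\Omega$ is fixed by $\theta$, up to normalization it has the form
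$$\Omega=\Omega_\fk+\sum_lk_l\wedge\gamma_l,\qquad\Omega_\fk\in{\textstyle\bigwedge^3}\fk,\quad\gamma_l\in{\textstyle\bigwedge^2}\fp.$$
Here $\gamma_l$ corresponds to $\mathrm{ad}(k_l)|_\fp\in\mathfrak{so}(\fp)$. The kernel of $\fk\to\mathfrak{so}(\fp)$ is an ideal of $\g$ contained in $\fk$, so it is zero. Hence the $\gamma_l$ are linearly independent. Since $\fk x=0$, we also see that $Gx\subset Y$.

Put $H=H_\Gamma$ and choose an $H$-stable decomposition $W=\g x\oplus W'$. We have $\g x\cong\fp$ and $\fp^\fk=0$. By Lemma~\ref{stab}, $(W')^\fk=(W')^H=W^\fk$. The derivative of $\Omega_W$ at $x$ in a direction $u\in W'$ is
$$\sum_l(k_lu)\wedge\gamma_l(x)\ \in\ W'\otimes{\textstyle\bigwedge^2}(\g x)\subset{\textstyle\bigwedge^3}W,$$
where $\gamma_l(x)$ is the image of $\gamma_l$ under $\fp\cong\g x$. It vanishes if and only if all $k_lu$ vanish. Therefore
\begin{equation}\label{eq:tangent}
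T_xY=\g x\oplus W^\fk.
\end{equation}

The module $\fb/\fb^2$ consists of the sections of the conormal bundle of $Gx$. Hence $(\fb/\fb^2)^G=(W'^*)^H\cong(W^\fk)^*$. Since $G$ is reductive, a basis of this space lifts to $f_1,\dots,f_s\in\fb^G$. Let $\fb'\subset\fb$ be the ideal generated by the $f_a$ and the components of $\Omega_W$.

By \eqref{eq:tangent}, the local ring of $\C[W]/\fb'$ at $x$ has embedding dimension $\dim Gx$. It surjects onto the local ring of $Gx$, which is regular of that dimension. So this surjection is an isomorphism. By equivariance, the support of $\fb/\fb'$ is disjoint from $Gx$. In other words, the annihilator of $\fb/\fb'$ and the ideal $\fb$ are comaximal. Applying the Reynolds operator, we find $f\in\C[W]^G$ with $f\fb\subset\fb'$ and $1-f\in\fb^G$.

Now $\fb=\fb'+(1-f)$, which proves (a). Taking invariants in $f\fb\subset\fb'$ shows that the $f_a$ generate the maximal ideal of $x$ in $\C[Y]^G[f^{-1}]$. This proves (b).
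\end{proof}

For $b=0$, the next lemma is the Poisson closure argument of \cite{BZ08}.

\begin{lem}\label{jacobi}
Let $V$ be any finite direct sum of simple modules and $b=0$, or let $(V,b)$ be as in Lemma~\ref{herm}. Let $A$ be a quotient algebra of $T(V)$ in which $w=\sigma(w)+b(w)$ for all $w\in V\otimes V$. Let $A_\A\subset A$ be the image of $T(V_\A)$. Then $\ov A=A_\A/\m A_\A$ is a quotient of $\C[Y]$, where $Y\subset W=\ov V^*$.
\end{lem}
\begin{proof}
The commutators of the generators lie in $(q-1)A_\A$, hence so do all commutators. Thus $\ov A$ is a quotient of $\C[W]$. Since $A_\A$ is torsion-free, the commutator divided by $q-1$ induces a Poisson bracket on $\ov A$.

By \eqref{eq:r}, this bracket is induced by the bivector field $r_W+\pi$ on $W$. Here $r_W$ is the image of $r$ under the action of $\g$, and $\pi$ is zero or a multiple of the Lie--Poisson structure of $W=\g^*$. The bivector $\pi$ is Poisson and $G$-invariant, so its Schouten brackets with $\pi$ and with $r_W$ vanish. The Schouten square of $r_W+\pi$ is therefore a nonzero multiple of $\Omega_W$. The Jacobi identity in $\ov A$ now says that the components of $\Omega_W$ vanish in $\ov A$.
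\end{proof}

\subsection{The SFT for $\Ui$}
We consider two cases, which together cover all diagrams and all parameters of Section~2.
\begin{itemize}
\item[(I)] The parameters are balanced, $(V,\varphi)$ is any pair as in \S\ref{setup}, and $b=0$.
\item[(II)] The symmetric pair is Hermitian, and $(V,\varphi,b)$ is as in Lemma~\ref{herm}.
\end{itemize}
In case (II) the stabilizer of $x$ is a Levi subgroup. It is connected, so $\Gamma=\Lambda$.

Choose invariant tensors $z_j\in V_\A^{\otimes d_j}$ $(1\le j\le m,\ d_j>0)$ whose classical limits generate the algebra $\C[W]^G$. Put $c_j=\varphi^\otimes(z_j)\in\A$.

\begin{thm}\label{SFT}
Assume {\rm(I)} or {\rm(II)}.
\begin{itemize}
\item[(1)] The map $\Psi$ identifies $\cO_\Gamma$ with the quotient of $T(V)$ by the ideal $\mathcal I$ generated by
\begin{equation}\label{eq:rel}
w-\sigma(w)-b(w)\quad(w\in V\otimes V),\qquad z_j-c_j\quad(1\le j\le m).
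\end{equation}
\item[(2)] The kernel of $\Phi$ is generated, as an ideal of the module category $\cD$, by
$$(\sx\otimes\sx)(1-\sigma)-\sx b\qquad\text{and}\qquad\sx^{\otimes d_j}z_j-c_j\quad(1\le j\le m).$$
If $\Gamma=\Lambda$, these are defining relations for $\cC^\imath$ over $\cC$.
\item[(3)] For every $\qU$-module algebra $P$ we have $\Ker\,\Phi_P=(\mathcal I\otimes P)^\qU$.
\end{itemize}
\end{thm}
\begin{proof}
The elements \eqref{eq:rel} span a $\qU$-submodule. It is killed by $\varphi^\otimes$, by Theorem~\ref{comm} or Lemma~\ref{herm}, and hence it is killed by $\Psi$. By Theorem~\ref{FFT}, the algebra $A=T(V)/\mathcal I$ surjects onto $\cO_\Gamma$. Let $A_\A\subset A$ be the image of $T(V_\A)$.

We first show that each $A_\A^{[\lambda]}$ is finitely generated over $\A$. Let $\mathcal J$ be the graded ideal of $T(V_\A)$ generated by $(1-\sigma)V_\A^{\otimes2}$ and the $z_j$. The quotient $T(V_\A)/\mathcal J$ reduces to $\C[W]/(\ov z_1,\dots,\ov z_m)$. By Hilbert's finiteness theorem for covariants, $\ov L(\lambda)$ occurs in the latter only in degrees at most some $n_\lambda$.

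By Nakayama's lemma, the $\lambda$-isotypic component of $V_\A^{\otimes n}$ lies in $\mathcal J$ for $n>n_\lambda$. Modulo $\mathcal I$, a homogeneous element of $\mathcal J$ is congruent to an element of $T(V_\A)$ of smaller degree. By induction, $A_\A^{[\lambda]}$ is spanned by elements of degree at most $n_\lambda$. It is thus finitely generated and torsion-free, hence free. It follows that $L(\lambda)$ has the same multiplicity in $A$ as $\ov L(\lambda)$ has in $\ov A$.

By Lemma~\ref{jacobi}, the components of $\Omega_W$ vanish in $\ov A$. The elements $\ov z_j-\ov z_j(x)$ vanish there too, and therefore so do all invariants vanishing at $x$. By Proposition~\ref{orbit}(a), $\ov A$ is a quotient of $\C[Gx]=\C[G/H_\Gamma]$. So the multiplicity of $L(\lambda)$ in $A$ is at most $1$, and it is $0$ for $\lambda\notin\Gamma^+$. The surjection $A\to\cO_\Gamma$ is therefore bijective. This proves (1).

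By Lemma~\ref{frob}, the kernel of $\Phi$ on $\Hom_\cD(M,N)$ is $\Hom_\qU(M,\mathcal I\otimes N)$. This gives (3).

For (2), regard the listed morphisms as $\qU$-linear maps $\rho:E\to T(V)$, where $E$ is $V\otimes V$ or $\K$. By semisimplicity, a $\qU$-linear map $M\to\mathcal I\otimes N$ is a sum of maps
$$(1\otimes\rho\otimes1\otimes1)g,\qquad g:M\to V^{\otimes k}\otimes E\otimes V^{\otimes l}\otimes N.$$
In $\cD$, such a map is the composite of $g\in\Hom_\cD(M,E\otimes V^{\otimes l}\otimes N)$, the morphism $\rho\otimes1$, and $\sx^{\otimes l}\otimes1_N$. It thus lies in the ideal generated by $\rho$.
\end{proof}

\subsection{Examples}
The group $\Lambda/\Lambda_0$ is the fundamental group of the restricted root system. It is cyclic unless that system has type $D_{2n}$. Outside this case a single simple module $V$ achieves $\Gamma=\Lambda$. We write $\varpi_i$ for the fundamental weights, in Bourbaki's numbering.

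In types AI and AII one may take $V=L(2\varpi_1)$ and $V=L(\varpi_2)$, respectively. There is a single scalar relation, which fixes the quantum determinant or Pfaffian (compare \cite{No96}).

In type AIII one may take the adjoint module of $U_q(\mathfrak{sl}_N)$, with $N-1$ scalar relations. After passing from $\mathfrak{gl}_N$ to $\mathfrak{sl}_N$, this covers the $\imath$quantum groups of \cite{BW18a,LX23}. It also covers the diagrams with black nodes. Neither a quadratic matrix equation nor the vanishing of minors has to be added to the relations of $\cC$.

In types EIII and EVII the adjoint module works as well. For the remaining exceptional types one may take $V=L(\mu)$ as follows.
\begin{center}\small
\begin{tabular}{c|cccccccccc}
type&EI&EII&EIV&EV&EVI&EVIII&EIX&FI&FII&G\\ \hline
$\mu$&$2\varpi_1$&$\varpi_1+\varpi_6$&$\varpi_1$&$2\varpi_7$&$\varpi_6$&$2\varpi_8$&$\varpi_1$&$2\varpi_4$&$\varpi_4$&$2\varpi_1$
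\end{tabular}
\end{center}

\begin{rem}
In type FII, $W$ is the $26$-dimensional module of $F_4$, with basic invariants of degrees $2$ and $3$. Setting $q=1$ in \eqref{eq:rel} gives a variety of dimension $24$. For indeterminate $q$, the same relations define a flat deformation of the $16$-dimensional space $F_4/\mathrm{Spin}_9$.
\end{rem}

\subsection{Other values of $q$}
Choose a root $v$ of $q$ such that $\sigma$ is defined over $\mathbb Q(v)$, and put $\mathbf Z=\Z[v^{\pm1}]$. Take the parameters $\vs_i\in\pm q^\Z$, $\kappa_i=0$ used by Bao and Song \cite{BS24}. Let $\cO_{\mathbf Z}$ be their integral form of $\cO$, with scalars extended to $\mathbf Z$.

Assume (I) or (II) with $\Gamma=\Lambda$, and choose the $z_j$ and a basis of $V$ over $\mathbb Q(v)$. Then \eqref{eq:rel} amounts to finitely many relations with coefficients in $\mathbb Q(v)$.

\begin{prop}\label{special}
There is a nonzero $D\in\mathbf Z$ such that \eqref{eq:rel} presents $k\otimes_{\mathbf Z}\cO_{\mathbf Z}$ for every commutative $\mathbf Z[D^{-1}]$-algebra $k$.
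\end{prop}
\begin{proof}
By \cite[\S\S3--4]{BS24}, $\cO_{\mathbf Z}$ has a basis compatible with the subspaces $\bigoplus_{\nu\le\mu}\cO(\nu)$, and the successive quotients are the dual Weyl lattices. Filter $\cO_{\mathbf Z}$ by the height of $\mu$. Since $\widehat\varphi_\mu(v_\mu)\widehat\varphi_\nu(v_\nu)=\widehat\varphi_{\mu+\nu}(v_{\mu+\nu})$, the associated graded algebra is the sum of the dual Weyl lattices for $\mu\in\Lambda^+$, with the Cartan product.

We use Caldero's theorem \cite{Ca02} on the dual canonical basis of this graded algebra. The basis is indexed by pairs consisting of a weight $\mu$ and a string parameter, and these pairs are the lattice points of a rational polyhedral cone. The product of two basis elements is a power of $v$ times the element indexed by the sum, plus terms with the same $\mu$ and lexicographically smaller string parameter.

The indexing monoid is finitely presented, by the theorems of Gordan and R\'edei. Lifting its generators and relations shows that the graded algebra is finitely presented over $\mathbf Z$, and then so is $\cO_{\mathbf Z}$. The isomorphism of Theorem~\ref{SFT}(1) is defined over $\mathbb Q(v)$. Both algebras are finitely presented, so this isomorphism and its inverse are defined over some $\mathbf Z[D^{-1}]$.
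\end{proof}

\section{A converse to the SFT}

Call a $\qU$-module algebra \emph{simple} if it has exactly two $\qU$-stable two-sided ideals. Classically, $\C[G/H]$ is a simple commutative $G$-algebra for every reductive subgroup $H$. For the quantum group only the symmetric subgroups remain.

\begin{thm}\label{converse}
Let $\g$ be simple and let $A\ne\K$ be a $\qU$-module algebra. The following are equivalent.
\begin{itemize}
\item[(1)] The algebra $A$ is finitely generated, simple and $\sigma$-commutative.
\item[(2)] We have $A\cong\cO_\Gamma$ for a Satake diagram with balanced parameters and a lattice $\Lambda_0\subset\Gamma\subset\Lambda$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorems~\ref{comm} and \ref{FFT}, $\cO_\Gamma$ is $\sigma$-commutative and finitely generated. A nonzero stable ideal contains some $\cO(\mu)$. Put $\mu^*=-w_0\mu$. Since $H_\Gamma$ is reductive, $\mu^*$ lies in $\Gamma^+$, and $\ov\varphi_\mu\otimes\ov\varphi_{\mu^*}$ is nonzero on the trivial summand of $\ov L(\mu)\otimes\ov L(\mu^*)$. Hence $1\in\cO(\mu)\cO(\mu^*)$, so $\cO_\Gamma$ is simple.

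Now assume (1). The subalgebra $A^\qU$ is central, and it is a field because $A$ is simple. It has countable dimension over the uncountable algebraically closed field $\K$, so $A^\qU=\K$. Choose nontrivial simple submodules $V_1,\dots,V_s$ which generate $A$. Put $V=\bigoplus_aV_a$ and $W=\ov V^*$, and let
$$S=T(V)\big/\big((1-\sigma)V^{\otimes2}\big).$$
The surjection $S\to A$ restricts to a character $\chi:S^\qU\to\K$. We shall identify $\chi$ with the character of a fundamental tensor.

\emph{Step 1: rescaling.} Let $S_\A\subset S$ be the image of $T(V_\A)$. Choose invariants $z_1,\dots,z_m\in T(V_\A)$ of positive degree, homogeneous in each $V_a$, whose classical limits generate $\C[W]^G$. By Nakayama's lemma in each degree, they generate the $\A$-algebra $S_\A^\qU$.

The space $V_aA=AV_a$ is a nonzero stable ideal, so it contains $1$. Hence for each $a$, some $z_j$ of positive degree in $V_a$ has $\chi(z_j)\ne0$. Rescaling the map $V_a\to A$ by a scalar multiplies $\chi(z_j)$ by that scalar raised to the degree of $z_j$ in $V_a$.

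First rescale all $V_a$ so that every $\chi(z_j)$ lies in $\A$. Then, for $a=1,\dots,s$ in turn, rescale $V_a$ so that the least valuation among the $\chi(z_j)$ involving $V_a$ becomes $0$. This is possible because the value group is $\mathbb Q$. These operations keep all valuations nonnegative and do not increase any of them. In the end $\chi(S_\A^\qU)\subset\A$, and for each $a$ some $\chi(z_j)$ involving $V_a$ is a unit.

\emph{Step 2: the symmetric pair.} By Lemma~\ref{jacobi}, $\ov S$ is a quotient of $\C[Y]$. So $\ov\chi$ is evaluation at a point $x\in Y$ with closed orbit. By Step~1, each component $x_a\in\ov V_a^*$ of $x$ is nonzero.

The stabilizer of $x$ is a proper reductive subgroup. If $\fh$ is its Lie algebra, then $\g=\fh\oplus\fh^\perp$ for the Killing form. The equation $\Omega_W(x)=0$ says that $\Omega$ vanishes in $\bigwedge^3(\g/\fh)$. Equivalently, $[\fh^\perp,\fh^\perp]\subset\fh$. Thus $\fh$ is the fixed subalgebra of an involution.

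After moving $x$ in its orbit, we may assume that $\fh=\fk$ comes from a Satake diagram with balanced parameters. Then $V_a=L(\mu_a)$ with $\mu_a\in\Lambda^+$, and $x_a=t_a^0\,\ov\varphi_{\mu_a}$ with $t_a^0\in\C^\times$.

\emph{Step 3: the character.} For $t\in\A^s$, Theorem~\ref{comm} shows that $\sum_at_a\varphi_{\mu_a}$ defines a character $\chi_t$ of $S_\A^\qU$. Lift the polynomials $f_a$ of Proposition~\ref{orbit}(b) to elements $\widetilde f_a\in S_\A^\qU$. Consider the polynomial equations
$$\chi_t(\widetilde f_a)=\chi(\widetilde f_a)\qquad(1\le a\le s)$$
in $t$. Modulo $\m$ they have the solution $t^0$, at which the Jacobian is invertible. By Hensel's lemma they have a solution $t$ lifting $t^0$.

Put $\delta=\chi-\chi_t$. It takes values in $\m$ on $S_\A^\qU$, and $\delta(zz')=\delta(z)\chi(z')+\chi_t(z)\delta(z')$. So the ideal $\mathfrak d\subset\A$ generated by these values is generated by the finitely many $\delta(z_j)$. Modulo $\m\mathfrak d$, the map $\delta$ induces a derivation $\C[Y]^G\to\mathfrak d/\m\mathfrak d$ at the point $x$. This derivation kills all $f_a$, so it is zero by Proposition~\ref{orbit}(b). Hence $\mathfrak d=\m\mathfrak d$, and Nakayama's lemma gives $\chi=\chi_t$.

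Rescale each $V_a$ so that $t_a=1$. Then the relations \eqref{eq:rel} hold in $A$. By Theorem~\ref{SFT}, $A$ is a nonzero quotient of the simple algebra $\cO_\Gamma$, and so $A\cong\cO_\Gamma$.
\end{proof}

\end{document}
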